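\documentclass[11pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,setspace,indentfirst}
\usepackage{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Nontransitive Dice and Approximately Dominating Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{singlespace}
\begin{abstract}
\noindent This paper determines the order of the largest advantage that nontransitive dice can give to a player who chooses after $k$ opponents and has to beat each of them. We show that the optimal winning probability lies between $\frac12+\frac{1}{16k}$ and $\frac12+\frac{1}{2k+2}$. The upper bound extends the $\frac34$ bound of Trybu\l a and Usiskin to any number of opponents, and it improves the bound $\frac12+O(1/\sqrt k)$ that dice inherit from elections. Both rates are cases of one law. If an electorate consists of $m$ types of voters, and utilities are independent across candidates within each type, then the smallest $(\frac12-\varepsilon)$-dominating set has worst-case size $\Theta(\min\{\sqrt m/\varepsilon,\,1/\varepsilon^2\})$, with absolute constants. We also show that the best margin with which dice realize every tournament on $n$ vertices is of order $1/n$.
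\end{abstract}

\section{Introduction}
\noindent When two alternatives are compared by drawing one outcome from each and keeping the larger, the relation ``wins more often than not'' can have cycles. With a suitable set of dice a player may therefore let an opponent choose first and still be the favorite. The same is possible against several opponents: for every $k$ there is a finite set in which any $k$ dice are all beaten by a single further die.

Such a set has two numerical characteristics: the number of opponents it can handle, and the margin by which the last player's winning probability exceeds $\frac12$ against each of them. Against one opponent the supremum of the margin has been known since the 1960s to be $\frac14$. The natural next question is how fast it must decay as opponents are added.

This paper answers that question up to a factor of eight. We show that every set of dice contains at most $k$ dice which no die beats, one and all, with probability above $\frac12+\frac1{2k+2}$. We also construct dice with $4k$ faces for which the last player can always secure $\frac12+\frac1{16k}$ against each opponent.

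The question has a counterpart in voting. A committee is $(\frac12-\varepsilon)$-dominating if, for every outsider, some member is preferred to that outsider by at least a $\frac12-\varepsilon$ share of the voters. In unrestricted elections the worst-case size of such a committee is of order $1/\varepsilon^2$. A set of dice is an election in which a voter's utilities for different candidates are independent, and our bounds show that independence lowers the order to $1/\varepsilon$.

We then find how much correlation it takes to pass from one order to the other. Suppose that voters come in $m$ types and that utilities are independent within each type. Every election has this form for some $m$. We prove that the optimal margin against $k$ opponents is of order $\min\{1/\sqrt k,\sqrt m/k\}$, so that the worst-case committee size is of order $\min\{\sqrt m/\varepsilon,1/\varepsilon^2\}$. The constants do not depend on $m$, $k$ or $\varepsilon$. We do not determine their best values.

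The study of nontransitive random variables goes back to \cite{ST59}, and the bound $\frac34$ for one opponent is due to \cite{Usi64} and \cite{Try65}. Dice for many opponents exist because of the tournaments of \cite{Erd63} and the fact that dice realize every tournament (\cite{MM67}, \cite{AD17}). For two opponents there is a well-known set of seven dice by van Deventer, see \cite{Gri17}. On the voting side, \cite{ABKKW06} studied dominating sets of majority tournaments, and \cite{BCT25} and \cite{CRW25} proved that approximately dominating sets of bounded size always exist. The latter paper gives the bound $O(1/\varepsilon^2)$ and points out the connection with dice. \cite{CRW26} proved the matching lower bound, improving on \cite{LQWX26}. To our knowledge the bound inherited from elections was the best general upper bound for dice, and the order of the margin for dice had not been determined.

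More broadly, the results measure how far independence limits the Condorcet paradox. \cite{Alo02} showed that elections realize every tournament on $n$ vertices with a margin of order $1/\sqrt n$, and that this is optimal. In Section \ref{other} we show that for dice the order is $1/n$.

\section{Elections with independent utilities and their properties}
\noindent Let $A$ be a finite set of candidates. An \textit{election with $m$ types} consists of weights $w_1,\ldots,w_m\ge0$ that sum to one, and of a probability distribution $\mu_a^t$ on the real line for each candidate $a$ and each type $t$. A random voter has type $t$ with probability $w_t$. She draws utilities $X_a\sim\mu_a^t$ independently across candidates, and ranks the candidates by utility, breaking ties uniformly at random. For $a\ne b$ let $P(a,b)$ be the probability that she ranks $a$ above $b$, and put $P(a,a)=\frac12$.

When $m=1$ we call the candidates \textit{dice}. At the other extreme, an ordinary election with $m$ distinct rankings is an election with $m$ types in which every $\mu_a^t$ is a point mass.

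The \textit{margin against} a nonempty committee $S\subseteq A$ is
\[
\delta(S)=\max_{a\in A}\ \min_{b\in S}\ P(a,b)-\tfrac12 .
\]
Thus for $\varepsilon\ge0$ the committee is $(\frac12-\varepsilon)$-dominating exactly when $\delta(S)\le\varepsilon$. The quantity to be determined is
\[
\delta_m(k)=\sup\ \min_{1\le|S|\le k}\delta(S),
\]
where the supremum is over all elections with $m$ types. In particular, $\frac12+\delta_1(k)$ is the supremum of the winning probabilities that a set of dice can guarantee against each of $k$ opponents.

In the proofs of upper bounds it is convenient to remove atoms. Fix a type $t$, let $H$ be the distribution function of the average of the $\mu_a^t$, and replace $X_a$ by
\[
H(X_a-)+U_a\big(H(X_a)-H(X_a-)\big),
\]
where the $U_a$ are independent and uniform on $[0,1]$. The law of the ranking does not change. The average of the new distributions is uniform on $[0,1]$, so each of them has a continuous distribution function $F_a^t$ on $[0,1]$. In this normal form
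\begin{equation}\label{int}
P(a,b)=\sum_{t=1}^m w_t\int_0^1F_b^t\,dF_a^t\qquad\text{for all }a,b\in A .
\end{equation}

\subsection{Relation to lotteries}
For a lottery $q$ on $A$ write $F_q^t=\sum_bq_bF_b^t$ and $P(a,q)=\sum_bq_bP(a,b)$. If $S$ is the support of $q$, then a minimum is at most an average, and so
\begin{equation}\label{avg}
\delta(S)\le\max_{a\in A}P(a,q)-\tfrac12 .
\end{equation}
The matrix $P-\frac12$ is skew-symmetric. By the minimax theorem there is a lottery $p$ with $P(a,p)\le\frac12$ for all $a$, called a \textit{maximal lottery} (\cite{Fis84}). Together with (\ref{int}) and (\ref{avg}) this gives
\begin{equation}\label{approx}
\delta(S)\le\sum_{t=1}^m w_t\,\|F_q^t-F_p^t\|_\infty .
\end{equation}
Approximating $p$ by a sample gives the known bound for general elections. The idea is that of \cite{CRW25}, who obtain a better constant.

\begin{prop}\label{sample}
For all $m$ and $k$ one has $\delta_m(k)\le2/\sqrt k$.
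\end{prop}
\begin{proof}
Draw $b_1,\ldots,b_k$ independently from $p$ and let $q$ be their empirical distribution. Fix $t$ and draw one utility from each $F_{b_i}^t$. These $k$ utilities are independent with distribution function $F_p^t$. Their empirical distribution function $\hat F$ has conditional expectation $F_q^t$ given $b_1,\ldots,b_k$. The Dvoretzky--Kiefer--Wolfowitz inequality in the form of \cite{Mas90} states that $\Pr(\|\hat F-F_p^t\|_\infty>u)\le2e^{-2ku^2}$. By Jensen's inequality,
\[
\mathbb E\,\|F_q^t-F_p^t\|_\infty\le\int_0^\infty2e^{-2ku^2}du<2/\sqrt k .
\]
Now average over $t$ and apply (\ref{approx}).
\end{proof}

One might hope to obtain good dice directly from good elections. The first example shows what the usual conversion loses.

\begin{example}
Take an election with an odd number $r$ of equally weighted voters. Reserve a block of consecutive numbers for each voter, and give each candidate one face in each block, in that voter's order. Faces from different blocks favor neither of two dice, so every margin of the election is divided by $r$. The majority tournament has a dominating set of size $O(r\log r)$ (\cite{ABKKW06}), so a positive margin against every $k$ candidates requires $r=\Omega(k/\log k)$. By Proposition \ref{sample}, dice obtained in this way guarantee a margin of at most $O(k^{-3/2}\log k)$. $\square$
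\end{example}

\subsection{Mirrored dice}
All our constructions start from the elementary fact that two distributions which are symmetric about zero are evenly matched. Shifting a symmetric pair of faces slightly upward changes only its comparisons with nearby faces. This lets us prescribe the margins directly.

A \textit{label} is a pair $(j,\theta)$, where the \textit{cell} $j$ belongs to a finite set and the \textit{level} $\theta$ belongs to $\{-1,0,1\}$.

\begin{prop}\label{mirror}
Let a probability distribution $\nu_a$ on labels be given for each $a\in A$. Then there are dice, no two of which share a face value, such that
\begin{equation}\label{form}
P(a,b)-\tfrac12=\tfrac14\sum_j\sum_{\theta,\theta'}\nu_a(j,\theta)\,\nu_b(j,\theta')\sgn(\theta-\theta') .
\end{equation}
\end{prop}
\begin{proof}
Number the candidates $1,\ldots,N$ and the cells $1,2,\ldots$. To roll die $a$, draw a label $(j,\theta)$ from $\nu_a$ and an independent fair sign $s$, and show the number
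\[
s\,(10Nj+a)+2N\theta .
\]
This number has sign $s$. Condition on the labels $(j,\theta)$ and $(j',\theta')$ drawn by two different dice $a$ and $b$. Of the two sign patterns with opposite signs, $a$ wins exactly one. It remains to examine the two patterns with equal signs.
\begin{enumerate}
\item If $j\ne j'$, the cells decide the comparison, in opposite ways for the two signs.
\item If $j=j'$ and $\theta=\theta'$, the numbers $a$ and $b$ decide it, again in opposite ways for the two signs.
\item If $j=j'$ and $\theta\ne\theta'$, the higher level wins for both signs, because $|a-b|<2N$.
\end{enumerate}
So $a$ wins with conditional probability $\frac12+\frac14\mathbf 1_{\{j=j'\}}\sgn(\theta-\theta')$, and averaging gives (\ref{form}). For $a=b$ both sides of (\ref{form}) vanish.
\end{proof}

\begin{example}\label{three}
Take three cells and three dice. Let die $a$ put probability $\frac12$ on the label $(a,0)$ and probability $\frac12$ on $(a+1,1)$, with cells counted modulo 3. The proof produces the four-sided dice
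\[
(-55,-31,31,67),\qquad(-86,-62,62,98),\qquad(-93,-27,39,93).
\]
Each beats the next, cyclically, with probability $\frac9{16}$. The whole advantage of a die comes from two faces that lie just above two faces of its victim. $\square$
\end{example}

\section{One-type elections}
\noindent In this section $m=1$, and we drop the type from the notation. The gain over Proposition \ref{sample} comes from the monotonicity of distribution functions: a lottery which is correct at $k$ well-chosen points is nearly correct everywhere.\footnote{Choosing a lottery and its quantiles together by a fixed point follows \cite{SNL25}. \cite{KK26} combine such a choice with Carath\'eodory's theorem in their study of Condorcet winning sets for small electorates.}

\begin{prop}\label{diceup}
For every finite set of dice there is a lottery $q$ on at most $k$ of them such that $P(a,q)\le\frac{k+2}{2k+2}$ for every die $a$. Hence $\delta_1(k)\le\frac1{2k+2}$.
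\end{prop}
\begin{proof}
For a lottery $p$ let $Z(p)$ be the set of $z\in[0,1]^k$ with $F_p(z_j)=\frac j{k+1}$ for $j=1,\ldots,k$. For $z\in[0,1]^k$ let $B(z)$ be the set of lotteries supported on the dice that minimize $\sum_jF_a(z_j)$. The functions $F_a$ are continuous and nondecreasing. So both correspondences have closed graphs and nonempty convex values, and Kakutani's theorem gives a pair with $p\in B(z)$ and $z\in Z(p)$. Since $\sum_jF_p(z_j)=k/2$,
\begin{equation}\label{half}
\sum_{j=1}^kF_a(z_j)\ge\frac k2\quad\text{for all $a$, with equality on the support of $p$.}
\end{equation}

Consider the nonnegative vectors $q$ that vanish off the support of $p$ and satisfy the $k$ linear equations
\[
\sum_bq_bF_b(z_j)=\frac j{k+1},\qquad j=1,\ldots,k .
\]
The vector $p$ is one of them. Adding the equations and using (\ref{half}) gives $\sum_bq_b=1$, so these vectors form a polytope of lotteries. Let $q$ be a vertex of it. As there are only $k$ equations, $q$ has at most $k$ nonzero entries.

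Because $F_q$ is nondecreasing and $z_1<\cdots<z_k$,
\[
F_q(x)\le\frac1{k+1}\Big(1+\sum_{j=1}^k\mathbf 1_{\{x>z_j\}}\Big)\qquad\text{for all }x\in[0,1].
\]
Integrating with respect to $F_a$ and using (\ref{half}) again,
\[
P(a,q)\le\frac1{k+1}\Big(1+k-\sum_{j=1}^kF_a(z_j)\Big)\le\frac{k+2}{2k+2}.
\]
The last claim follows from (\ref{avg}).
\end{proof}

For $k=1$ this is the classical bound $\frac34$. The next proposition shows that the order $1/k$ is correct.

\begin{prop}\label{dicelow}
For every $k$ there is a finite set of fair dice with $4k$ faces in which, for any $k$ or fewer dice, some die beats each of them with probability $\frac12+\frac1{16k}$. Hence $\delta_1(k)\ge\frac1{16k}$.
\end{prop}
\begin{proof}
Take $k^2+k+1$ cells. There is one die for each pair $(h,D)$, where $D$ is a set of $k$ cells and $h$ is a cell outside $D$. It puts probability $\frac12$ on the label $(h,0)$, and probability $\frac1{2k}$ on the label $(j,1)$ for each $j\in D$. In the construction of Proposition \ref{mirror} this is a fair die with $4k$ faces, on which two of the values are repeated $k$ times each. By (\ref{form}),
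\[
P(a,b)-\frac12=\frac1{16k}\big(\mathbf 1_{\{h_b\in D_a\}}-\mathbf 1_{\{h_a\in D_b\}}\big).
\]
Let $S$ consist of at most $k$ dice. Choose a set $D$ of $k$ cells that contains $h_b$ for all $b\in S$. This set and the sets $D_b$, $b\in S$, cover at most $k^2+k$ cells, so some cell $h$ lies in none of them. The die $(h,D)$ beats every member of $S$ by the margin $\frac1{16k}$.
\end{proof}

Each of these dice keeps half of its mass in one cell, where it is easy to hit, and spreads the other half over $k$ targets. A mass of order $1/k$ placed just above a mass of order one earns a margin of order $1/k$. Mirroring makes all the other comparisons cancel exactly.

\section{Elections with many types}
\noindent Matching quantiles separately in each of $m$ types would give an upper bound of order $m/k$. The correct order is smaller, and both directions require a further idea.

\subsection{The upper bound}
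We thin out a maximal lottery in stages, moving weight among its lightest candidates. The tool is the partial coloring lemma of \cite{LM15}, in the following form.
\begin{quote}
\textit{Let $v_1,v_2,\ldots\in\mathbb R^n$ and $c_1,c_2,\ldots\ge0$ satisfy $\sum_je^{-c_j^2/16}\le n/16$. Then there is $x\in[-1,1]^n$ such that $|\langle x,v_j\rangle|\le c_j\|v_j\|_2$ for all $j$, and $|x_i|=1$ for at least $n/2$ indices $i$.}
\end{quote}
Lovett and Meka state this for finitely many vectors, with $|x_i|$ arbitrarily close to 1. The form above follows by compactness. Our dyadic use of it follows the treatment of families of permutations in \cite{SST01}, and thinning by repeated partial coloring is used for graph sparsifiers in \cite{RR20}.

\begin{prop}\label{step}
Let $p$ be a lottery whose support has $N\ge64m$ elements. Then there is a lottery $p'$ whose support has at most $7N/8$ elements, such that $\|F_{p'}^t-F_p^t\|_\infty\le360\sqrt m/N$ for every type $t$.
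\end{prop}
\begin{proof}
Let $I$ consist of the $n=\lceil N/2\rceil$ candidates in the support with the smallest weights. More than $N/2$ candidates weigh at least as much as any given $i\in I$, so $\beta_i=Np_i/2$ lies in $[0,1]$.

Fix a type $t$. For $u\in[0,n]$ choose $z$ with $\sum_{i\in I}F_i^t(z)=u$, and put $G_i^t(u)=F_i^t(z)$. The value does not depend on the choice of $z$, because all the summands are nondecreasing. The functions $G_i^t$ are nondecreasing, go from 0 to 1, and sum to $u$. In particular they are continuous. To an interval $J=[u,u']\subseteq[0,n]$ attach the vector
\[
v_J^t=\Big(\beta_i\big(G_i^t(u')-G_i^t(u)\big)\Big)_{i\in I}.
\]
Its entries lie in $[0,1]$ and sum to at most the length $|J|$, so $\|v_J^t\|_2\le\sqrt{|J|}$.

Put $M=\lfloor n/(32m)\rfloor$. Since $n\ge32m$, we have $M\ge1$ and $n/M\le64m$. For $\ell=0,1,2,\ldots$ cut $[0,n]$ into $2^\ell M$ equal intervals, which we call the intervals of order $\ell$. Apply the partial coloring lemma to the vectors $v_J^t$ for all types and all these intervals, with the threshold $c=5\sqrt\ell$ at order $\ell$. Its hypothesis holds because $e^{-25/16}<\frac14$ and
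\[
\sum_{\ell\ge0}m\,2^\ell M\,4^{-\ell}=2mM\le\frac n{16}.
\]
Let $x\in[-1,1]^I$ be the resulting vector.

At order 0 the threshold is zero. Adding these constraints for any one type gives $\sum_ix_i\beta_i=0$. Moreover, up to endpoints, every interval $[0,u]$ is a union of intervals of order 0 and of at most one interval of each order $\ell\ge1$. Therefore
\[
\Big|\sum_{i\in I}x_i\beta_iG_i^t(u)\Big|\le\sum_{\ell\ge1}5\sqrt\ell\,\sqrt{64m\,2^{-\ell}}
=40\sqrt m\sum_{\ell\ge1}\sqrt\ell\,2^{-\ell/2}\le180\sqrt m .
\]
The last step uses the Cauchy--Schwarz inequality, with $\sum_{\ell\ge1}2^{-\ell/2}<2.42$ and $\sum_{\ell\ge1}\ell\,2^{-\ell/2}<8.25$.

After replacing $x$ by $-x$ if necessary, at least $n/4\ge N/8$ of its coordinates equal $-1$. Put $p_i'=(1+x_i)p_i$ for $i\in I$, and leave the other weights unchanged. Then $p'$ is a lottery with at most $7N/8$ candidates in its support, and
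\[
\|F_{p'}^t-F_p^t\|_\infty=\frac2N\max_u\Big|\sum_{i\in I}x_i\beta_iG_i^t(u)\Big|\le\frac{360\sqrt m}N . \qedhere
\]
\end{proof}

The error of a stage is inversely proportional to the size of the support. The last few stages therefore account for most of the total error, and the number of candidates drops out of the bound.

\begin{prop}\label{upper}
For all $m$ and $k$ one has $\delta_m(k)\le3000\min\{1/\sqrt k,\sqrt m/k\}$.
\end{prop}
\begin{proof}
If $k<64m$, the minimum is at least $1/(8\sqrt k)$, and Proposition \ref{sample} suffices. Otherwise the minimum equals $\sqrt m/k$. Start from a maximal lottery and apply Proposition \ref{step} as long as the support has more than $k$ elements. The support sizes at which it is applied all exceed $k$, and each is at most $\frac78$ of the preceding one. So in every type the errors add up to at most
\[
\frac{360\sqrt m}k\sum_{j\ge0}\Big(\frac78\Big)^j=\frac{2880\sqrt m}k .
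\]
The claim follows from (\ref{approx}).
\end{proof}

\subsection{The lower bound}
In Proposition \ref{dicelow} the last player spends a separate piece of mass on each opponent. With $m$ types she can use one piece per type against a whole group of about $m$ opponents. The loss is only a factor of about $\sqrt m$, because a vector of $m$ bounded numbers can have prescribed correlations of order $1/\sqrt m$ with that many sign patterns at once.

This is a standard consequence of the theorem of \cite{Kas77}, known as Kashin's representation (see \cite{LV10}). We include a proof of the version for sign matrices that we need. Throughout this subsection
\[
d=\max\{1,\lfloor m/140\rfloor\},\qquad\text{so that } d\ge m/280 .
\]

\begin{prop}\label{kashin}
There is an $m\times d$ matrix $\sigma$ with entries $\pm1$ such that every $b\in\mathbb R^d$ can be written as $b=\frac1m\sigma^{\top}y$ with $\|y\|_\infty\le7\|b\|_2$.
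\end{prop}
\begin{proof}
The convex set $\{\frac1m\sigma^\top y:\|y\|_\infty\le1\}$ has support function $f(\lambda)=\frac1m\|\sigma\lambda\|_1$. It is enough to find $\sigma$ with $f\ge\frac17$ on the unit sphere. If $d=1$, a column of ones will do. Otherwise $m\ge280$, and we choose the entries as independent fair signs.

Fix a unit vector $\lambda$. The coordinates $Z_1,\ldots,Z_m$ of $\sigma\lambda$ are independent, with $\mathbb EZ_t^2=1$ and $\mathbb EZ_t^4\le3$. H\"older's inequality gives $\mathbb E|Z_t|\ge1/\sqrt3$. For $s\ge0$ the inequality $e^{-u}\le1-u+u^2/2$, valid for $u\ge0$, gives $\mathbb Ee^{-s|Z_t|}\le e^{-s/\sqrt3+s^2/2}$. Hence
\[
\Pr\big(f(\lambda)\le\tfrac13\big)\le\exp\Big(-\frac m2\big(\tfrac1{\sqrt3}-\tfrac13\big)^2\Big)\le e^{-m/35}.
\]
If $f(\lambda)\ge2$, then $\sum_t\pm Z_t\ge2m$ for one of the $2^m$ choices of signs. By Hoeffding's inequality this has probability at most $2^me^{-2m}\le e^{-m}$.

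The unit sphere has a $\frac1{12}$-net with at most $25^d\le e^{0.023m}$ points. Since $2e^{0.023m-m/35}<1$ for $m\ge280$, some matrix has $\frac13\le f\le2$ on the whole net. As $f$ is a seminorm, its maximum $L$ on the sphere satisfies $L\le2+L/12$, so $L\le\frac{24}{11}$. Its minimum on the sphere is then at least $\frac13-\frac2{11}>\frac17$.
\end{proof}

The next proposition turns this into a way of prescribing margins. Each candidate has a position $r$ at which she can be attacked, and a vector $z$ which says how strongly she attacks each position. The only restriction is on the Euclidean length of $z$.

\begin{prop}\label{realize}
Let $R=\{1,\ldots,n\}\times\{1,\ldots,d\}$ and $\rho>0$. Let each $a\in A$ be given a position $r_a\in R$ and a vector $z_a\in\mathbb R^R$ with $\|z_a\|_2\le\rho$. Then there is an election with $m$ equally weighted types in which
\[
P(a,b)-\frac12=\frac{z_a(r_b)-z_b(r_a)}{224\,\rho\sqrt n}\qquad\text{for all }a,b\in A .
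\]
\end{prop}
\begin{proof}
Put $\eta=1/(7\rho\sqrt n)$ and write $r_a=(g_a,i_a)$. For each $a$ and each $g\le n$, Proposition \ref{kashin} provides numbers $y^1_{ag},\ldots,y^m_{ag}$ with
\begin{equation}\label{rep}
\frac1m\sum_{t=1}^m\sigma_{ti}\,y_{ag}^t=\eta\,z_a(g,i)\quad\text{for all }i\le d,
\qquad|y_{ag}^t|\le7\eta\,\|z_a(g,\cdot)\|_2 .
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_g|y_{ag}^t|\le7\eta\rho\sqrt n=1$ for every $t$.

Fix a type $t$. Take cells $(g,+1)$ and $(g,-1)$ for each $g\le n$, and one spare cell. Write $y^+$ and $y^-$ for the positive and negative parts of a number $y$. The label distribution of candidate $a$ has three components.
\begin{enumerate}
\item It puts mass $\frac12$ on level 0 of the cell $(g_a,\sigma_{ti_a})$.
\item For each $g$, with $y=y_{ag}^t$, it puts mass $y^+/4$ on level 1 of $(g,+1)$ and the same mass on level $-1$ of $(g,-1)$. It puts mass $y^-/4$ on level $-1$ of $(g,+1)$ and the same mass on level 1 of $(g,-1)$.
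\item It puts the remaining mass on level 0 of the spare cell.
\end{enumerate}
The second component has total mass $\frac12\sum_g|y_{ag}^t|\le\frac12$, so the remaining mass is nonnegative. Let the utilities of type $t$ be the dice that Proposition \ref{mirror} assigns to these distributions.

We evaluate the sum in (\ref{form}). Comparisons of level 1 with level $-1$ in the cell $(g,+1)$ contribute
\[
\tfrac1{16}\big((y_{ag}^t)^+(y_{bg}^t)^--(y_{ag}^t)^-(y_{bg}^t)^+\big),
\]
and those in the cell $(g,-1)$ contribute the opposite amount. So only comparisons with level 0 remain. In a cell $(g,s)$, the mass of $a$ on level 1 minus her mass on level $-1$ equals $s\,y_{ag}^t/4$. Hence a voter of type $t$ prefers $a$ to $b$ with probability
\[
\frac12+\frac1{32}\big(\sigma_{ti_b}\,y_{ag_b}^t-\sigma_{ti_a}\,y_{bg_a}^t\big).
\]
Averaging over $t$ and using (\ref{rep}) gives $P(a,b)-\frac12=\frac\eta{32}\big(z_a(r_b)-z_b(r_a)\big)$.
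\end{proof}

In Proposition \ref{dicelow} the last player looked for a position that no opponent attacks, which takes about $k^2$ positions. That many would now be too costly. Instead she takes a position that is attacked weakly, and makes up for those attacks with her own vector.

\begin{prop}\label{lower}
For all $m$ and $k$ there is an election with $m$ types in which every committee $S$ of at most $k$ candidates has
\[
\delta(S)\ge\frac1{16000}\min\{1/\sqrt k,\sqrt m/k\}.
\]
\end{prop}
\begin{proof}
Put $n=\lceil4k/d\rceil$, so that $R$ has at least $4k$ elements. Let the candidates be all the pairs $(r,z)$, where $r\in R$ and $z\in\mathbb R^R$ has nonnegative integer entries and $\|z\|_2^2\le4k$. There are finitely many of them. Take the election given by Proposition \ref{realize} with $\rho=2\sqrt k$.

Let $S$ have at most $k$ members. Then $\sum_{r\in R}\sum_{b\in S}z_b(r)^2\le4k^2$, so some position $r$ satisfies $\sum_{b\in S}z_b(r)^2\le k$. Define
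\[
z(r')=\max\{1+z_b(r):b\in S,\ r_b=r'\},
\]
with $z(r')=0$ if no member of $S$ has position $r'$. Then
\[
\|z\|_2^2\le\sum_{b\in S}\big(1+z_b(r)\big)^2\le2k+2\sum_{b\in S}z_b(r)^2\le4k,
\]
so $a=(r,z)$ is a candidate. For every $b\in S$ we have $z(r_b)-z_b(r)\ge1$, and hence
\[
P(a,b)-\frac12\ge\frac1{448\sqrt{nk}} .
\]
Finally $n\le1+1120k/m$, so $nk\le1121\max\{k,k^2/m\}$, and $448\sqrt{1121}<16000$.
\end{proof}

\subsection{The size of approximately dominating sets}
Let $K_m(\varepsilon)$ be the least $k$ such that every election with $m$ types has a $(\frac12-\varepsilon)$-dominating set of at most $k$ candidates.

\begin{prop}\label{main}
Let $m\ge1$ and $0<\varepsilon<\frac12$, and put $\psi=\min\{\sqrt m/\varepsilon,1/\varepsilon^2\}$. Then
\[
16000^{-2}\,\psi\le K_m(\varepsilon)\le10^7\,\psi .
\]
For one type, $\frac1{16\varepsilon}\le K_1(\varepsilon)\le\frac1{2\varepsilon}$.
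\end{prop}
\begin{proof}
For $k=\lceil3000^2\psi\rceil$, Proposition \ref{upper} gives $\delta_m(k)\le\varepsilon$, and $k\le10^7\psi$ because $\psi\ge2$. If $k<16000^{-2}\psi$, then both $1/\sqrt k$ and $\sqrt m/k$ exceed $16000\,\varepsilon$. In the election of Proposition \ref{lower} every committee of at most $k$ candidates then has $\delta(S)>\varepsilon$. The bounds for one type follow in the same way from Proposition \ref{diceup}, with $k=\lceil\frac1{2\varepsilon}\rceil-1$, and from Proposition \ref{dicelow}.
\end{proof}

Thus about $1/\varepsilon^2$ types are necessary and sufficient for an electorate to be as hard, up to a constant factor, as an unrestricted one. For that many types Proposition \ref{main} recovers the order found by \cite{CRW25,CRW26}. With fewer types it gives a smaller order.

\section{Other examples}\label{other}
\noindent Mirrored dice also settle the order of the margin when the whole pattern of wins is prescribed. Say that dice \textit{realize a tournament with margin $\gamma$} if there is one die for each vertex, and $P(a,b)\ge\frac12+\gamma$ whenever $a$ beats $b$ in the tournament.

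\begin{prop}\label{tour}
Let $n\ge2$.\\
i) Dice realize every tournament on $n$ vertices with margin $\frac1{16n}$.\\
ii) If dice realize every tournament on $n$ vertices with margin $\gamma>0$, then $\gamma\le700/n$.
\end{prop}
\begin{proof}
i) Take one cell for each vertex, and a spare cell. Die $a$ puts mass $\frac12$ on the label $(a,0)$, mass $\frac1{2n}$ on the label $(b,1)$ for each $b$ that $a$ beats, and the rest on level 0 of the spare cell. The claim follows from (\ref{form}).

ii) We count short descriptions of tournaments. Put $N=\lceil40/\gamma\rceil$. Since $\gamma\le\frac12$, we have $N\le41/\gamma$. Take a realization in normal form, and choose points $0=z_0<z_1<\cdots<z_N=1$ at which the average of the $F_a$ equals $j/N$. Put
\[
f_{aj}=F_a(z_j)-F_a(z_{j-1}),\qquad e(a,b)=\sum_{j=1}^Nf_{aj}f_{bj} .
\]
By (\ref{int}), the sum $\sum_jf_{aj}F_b(z_{j-1})$ is within $e(a,b)$ of $P(a,b)$.

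Round every $F_a(z_j)$ down to a multiple of $1/N$, and let $Q(a,b)$ be the same sum computed from the rounded values. Rounding the values of $b$ changes the sum by at most $1/N$. So does rounding those of $a$, by summation by parts. Hence
\[
|P(a,b)-Q(a,b)|\le e(a,b)+\gamma/20,
\]
and the sign of $Q(a,b)-\frac12$ identifies the winner whenever $e(a,b)<\gamma/2$.

Since $\sum_af_{aj}=n/N$ for each $j$, the numbers $e(a,b)$ add up to at most $n^2/(2N)$ over unordered pairs. So at most $n^2/(N\gamma)\le n^2/40$ pairs have $e(a,b)\ge\gamma/2$. This is at most a tenth of the total number of pairs $T=\binom n2$, because $T\ge n^2/4$.

The tournament is therefore determined by the rounded values and by the set of pairs on which they predict the wrong winner. The rounded values of one die form a nondecreasing sequence, for which there are at most $\binom{2N}N\le4^N$ possibilities. There are at most $2^{T/2}$ sets of at most $T/10$ pairs, since the binary entropy of $\frac1{10}$ is below $\frac12$. Hence $2^T\le4^{Nn}2^{T/2}$, which gives $N\ge n/16$ and $\gamma\le656/n$.
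\end{proof}

\begin{example}
Consider the tournament on the residues modulo 7 in which $a$ beats $a+1$, $a+2$ and $a+4$. Any two vertices are beaten by a common third one. Every vertex has only three victims, so in part (i) each of them can be given mass $\frac16$. This yields seven twelve-sided dice with margin $\frac1{48}$. For two opponents, van Deventer's dice do better, with winning probability $\frac59$, while Proposition \ref{diceup} shows that no dice can exceed $\frac23$. The mirrored construction is thus of the right order as $k$ grows, but it is not optimal for small $k$. $\square$
\end{example}

\section{Conclusion}
\noindent This paper determined the order of the advantage that nontransitive dice can provide against many opponents. It is $1/k$, whereas for unrestricted elections it is $1/\sqrt k$. When utilities are independent within each of $m$ types of voters, the order is $\min\{1/\sqrt k,\sqrt m/k\}$. The upper bounds come from lotteries with small support, and the lower bounds from dice whose comparisons cancel under reflection except at chosen places.

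The constants remain open. We do not know whether $k\,\delta_1(k)$ converges, and its limit points are only confined to $[\frac1{16},\frac12]$. Finding the exact value for two opponents, and extending Proposition \ref{tour} to elections with several types, are two natural next steps.

\end{singlespace}
\end{document}
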